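# Matching covers without the regularity lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Behnezhad, Khanna and Li used Szemerédi's regularity lemma to construct matching covers with $o(n^2)$ edges in polynomial time. They deduced $(1-o(1))$-approximate matching algorithms with $o(n^2)$ space in one streaming pass, and with $o(n)$ worst-case dynamic update time. We give a short proof of their matching cover theorem from three elementary lemmas and König's theorem. The construction is deterministic, and it improves the saving in all three results from $(\log^* n)^{\Omega(1)}$ to $2^{\Omega(\log^* n)}$.

## 1. Introduction

Graphs are simple and have $n$ vertices, with $n$ sufficiently large. Logarithms are binary. We write $\mu(G)$ for the size of a maximum matching, and $O(n^\omega)$ for the cost of multiplying two $n\times n$ matrices.

Following Goel, Kapralov and Khanna [GKK], a subgraph $H\subseteq G$ is an **$\alpha$-matching cover** of $G$ if
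$$\mu(H[A,B])\ \ge\ \mu(G[A,B])-\alpha n\qquad\text{for all disjoint }A,B\subseteq V(G).$$
Here $G[A,B]$ is the bipartite subgraph between $A$ and $B$.

### Previous results

Assadi, Behnezhad, Khanna and Li [ABKL, Theorems 1–3] gave randomized algorithms for three tasks:

1. finding a $(\log^*n)^{-\Omega(1)}$-matching cover with $n^2/(\log^*n)^{\Omega(1)}$ edges in time $O(n^\omega\log n)$;
2. maintaining a $(1-o(1))$-approximate matching under adaptive edge updates, in worst-case update time $n/(\log^*n)^{\Omega(1)}$;
3. finding such a matching in one streaming pass, in polynomial time and $n^2/(\log^*n)^{\Omega(1)}$ bits.

Using [GKK] and Fox's triangle removal lemma [Fox], they also obtained a deterministic streaming algorithm with $n^2/2^{\Omega(\log^*n)}$ bits, but it takes exponential time [ABKL, Corollary 6.6]. Assadi, Jiang and Xiang [AJX], who proved that greedy is optimal in near-linear space, still record this as the known space bound for beating ratio $1/2$. I know of no other proof of results 1 or 3.

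For dynamic matching, faster algorithms are now known if randomization and amortization are allowed. They achieve ratio $1-\varepsilon$ with update time $\mathrm{poly}(1/\varepsilon)\,n/2^{\Omega(\sqrt{\log n})}$ [Liu, MS], or with update time governed by ordered Ruzsa–Szemerédi graphs [BG, AKK].

### What is new

**Theorem 1.** *For some $\alpha=2^{-\Theta(\log^*n)}$, a deterministic $O(n^\omega\log n)$-time algorithm finds, in any graph $G$, an $\alpha$-matching cover $H$ with at most $\alpha n^2$ edges. Moreover:*

* *(a) $H-F$ is an $\alpha$-matching cover of $G-F$ for every set $F$ of at most $n^{1.9}$ edges.*
* *(b) Given adjacency queries to $G$, membership in $H$ can be decided in polynomial time and $O(\log^2 n)$ bits of workspace.*

**Theorem 2.** *In general graphs, a $(1-2^{-\Omega(\log^*n)})$-approximate maximum matching can be deterministically*

* *(a) computed in one pass over the edges in any order, in polynomial time and $n^2/2^{\Omega(\log^*n)}$ bits;*
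* *(b) maintained under edge insertions and deletions, with preprocessing time $O(n^\omega\log n)$ and worst-case update time $n/2^{\Omega(\log^*n)}$.*

These theorems contain results 1–3 and make the exponential-time corollary polynomial. We do not treat the separate space bound in terms of the Ruzsa–Szemerédi function [ABKL, Theorem 4].

The main contribution is the proof. The argument in [ABKL] starts from the algorithmic regularity lemma [ADLRY]. It then prunes a matching by a majority rule, consolidates a fractional matching by randomized rounding, and passes from hitting sets to covers. Its streaming algorithm adds a space-efficient regularity algorithm, a hierarchy of buffers and succinct dictionaries.

Our entire proof of Theorem 1 is in Sections 2 and 3. It quotes no regularity or removal lemma, and it uses no regular pairs, energy or entropy increment, or rounding. The streaming algorithm has a single buffer.

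Some work is unavoidable, because Theorem 1 implies the induced matching theorem of Ruzsa and Szemerédi [RS], with Fox's bound. Indeed, $H$ must contain half of every induced matching of size at least $2\alpha n$. So a graph that decomposes into $n$ induced matchings has at most $4\alpha n^2$ edges.

### The idea and its sources

A sparse sample of the edges hits every pair $(A,B)$ that spans many edges. To handle the other pairs, we classify vertices by their adjacency to longer and longer prefixes of one short list of vertices. This gives nested partitions.

For any set, almost every point of the set has the following property: at more than two thirds of the levels, the set is well spread over the part containing that point. So for a typical edge $uv$ between $A$ and $B$, there is one level at which $A$, $B$ and the edge set are all well spread. This forces many edges between $A$ and $B$. It therefore suffices to keep the sample and the edges that are atypical for the edge set.

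Several ingredients are borrowed.

* Keeping exceptional edges, sampling the rest and finishing by matching duality is the plan of [ABKL]. The duality step goes back to [GKK].
* Shattering, and its combination with weak regularity, come from Fox [Fox] and Conlon–Fox [CF, §2.2]. They find one good level by an entropy increment. We let the level depend on the edge and on $A,B$, which reduces this step to Lemma 3. That lemma adapts two classical arguments, the dyadic maximal inequality and the proof that porous sets are null.
* Lemma 4 is a form of Frieze–Kannan weak regularity [FK]. Its proof combines neighbourhood partitions [Ish], column sampling [DKM] and the greedy form of Maurey's averaging argument.

## 2. Three lemmas

For a partition $P$ of a finite set $\Omega$, let $P(x)$ be the part containing $x$. For $S\subseteq\Omega$, let
$$S_P(x)=\frac{|S\cap P(x)|}{|P(x)|}.$$

### Few points are often shattered

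Let $P_0,\dots,P_T$ be partitions of $\Omega$, each refining the previous one, and write $S_t=S_{P_t}$. Fix an integer $r\ge1$ and put $\delta=(3/4)^r$.

For $t<T$, a part $C$ of $P_t$ is **shattered** for $S$ if $S_{t+1}(y)<\delta$ for more than a quarter of the points $y\in C$. A point $x\in S$ is **exceptional** for $S$ if $P_t(x)$ is shattered for at least $r$ values of $t$.

**Lemma 3.** *Every $S\subseteq\Omega$ has at most $2\delta|\Omega|$ exceptional points.*

*Proof.* Let $U$ be the union of all parts, at all levels, in which $S$ has density less than $\delta$. Any two parts are nested or disjoint, so the maximal such parts partition $U$. Hence $|S\cap U|\le\delta|\Omega|$.

Give every point of $\Omega$ weight $1$. For $t=0,\dots,T-1$, do the following in each shattered part of $P_t$: set the weight of $y$ to $0$ if $S_{t+1}(y)<\delta$, and multiply it by $4/3$ otherwise. Just before step $t$, the weights are constant on each part of $P_t$. So the total weight never increases.

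An exceptional point outside $U$ ends with weight at least $(4/3)^r=1/\delta$. There are therefore at most $\delta|\Omega|$ such points. ∎

### A few neighbourhoods predict all edge counts

Fix $G=(V,E)$, and view $E$ as a symmetric subset of $V\times V$. Put $e(A,B)=|E\cap(A\times B)|$. A partition $P$ of $V$ gives a partition of $V\times V$ into products of parts. We write $E_P(x,y)$ for the density of $E$ in $P(x)\times P(y)$.

**Lemma 4.** *There is a sequence of vertices $z_1,z_2,\dots$, with repetitions allowed, that has the following property. If $k\ge1$ and $P$ partitions $V$ according to adjacency to $z_1,\dots,z_k$, then for all $A,B\subseteq V$,*
$$e(A,B)\ \ge\ \sum_{x,y\in V}A_P(x)\,B_P(y)\,E_P(x,y)\ -\ 2n^2k^{-1/4}.$$

*Proof.* Let $M$ be the adjacency matrix, with columns $m_z$, and put
$$X_z=m_zm_z^{\top}-M^2/n.$$
Then $\sum_zX_z=0$. The entries of $X_z$ lie in $[-1,1]$, so its Frobenius norm is at most $n$.

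Write $W_k=X_{z_1}+\dots+X_{z_k}$, with $W_0=0$. Choose $z_{k+1}$ to minimize the Frobenius inner product $\langle W_k,X_z\rangle$. The minimum is at most $0$, so by induction $\|W_k\|_F^2\le kn^2$.

Let $S\subseteq V$ and $f=1_S-S_P\in[-1,1]^V$. The vector $f$ sums to zero on each part of $P$, while $m_{z_1},\dots,m_{z_k}$ are constant on each part. So $f$ is orthogonal to these columns, and
$$\frac kn\|Mf\|^2=-f^\top W_kf\le\|W_k\|_F\,\|f\|^2\le n^2\sqrt k .$$
By Cauchy–Schwarz, $|g^\top Mf|\le n^2k^{-1/4}$ for every $g\in[0,1]^V$.

The sum in the statement equals $A_P^\top MB_P$, and
$$e(A,B)-A_P^\top MB_P=1_B^\top M(1_A-A_P)+A_P^\top M(1_B-B_P).$$
Each term on the right has absolute value at most $n^2k^{-1/4}$. ∎

### Hitting the dense pairs

A random sample of edges would serve our next purpose. Working in tiny blocks makes it deterministic.

**Lemma 5.** *For each integer $1\le s\le\sqrt n$, one can find in time $n^2\,2^{O(s^4)}$ a subgraph $R\subseteq G$ with at most $64n^2/s$ edges and the following property. Whenever $A,B$ are disjoint and $e(A,B)\ge n^2/s$, at least $n^2/(2s^5)$ edges of $R$ join $A$ to $B$.*

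*Proof.* Split $V$ into at most $2n/s^2$ groups of size at most $s^2$. This splits $V\times V$ into at most $4n^2/s^4$ blocks. Call a rectangle $X\times Y$ inside a block *heavy* if $e(X,Y)\ge s^3/8$. In each block, find by exhaustive search a smallest subset of $E$ meeting every heavy rectangle. Let $R$ consist of all the chosen edges.

Each block contributes at most $16s^3$ edges. Indeed, $16s^3$ independent uniform edges of the block miss a given heavy rectangle with probability at most
$$\Bigl(1-\frac1{8s}\Bigr)^{16s^3}<4^{-s^2},$$
and the block has at most $4^{s^2}$ rectangles. This gives the size bound.

The blocks cut $A\times B$ into rectangles. Those that are not heavy contain at most $n^2/(2s)$ edges in total, and every rectangle contains at most $s^4$. So if $e(A,B)\ge n^2/s$, at least $n^2/(2s^5)$ of these rectangles are heavy. Each of them contains an edge of $R$. ∎

## 3. Proof of Theorem 1

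**Parameters.** Put
$$r=\lfloor(\log^*n)/7\rfloor,\qquad\delta=(3/4)^r,\qquad\alpha=5\delta,$$
$$k_0=r,\qquad k_{t+1}=2^{32k_t},\qquad s=k_{3r}.$$
For large $n$ we have $k_{t+1}\le2^{2^{k_t}}$. Hence $\log^*s\le6r+\log^*r\le\log^*n-4$, and so $s\le\log\log\log n$.

**Construction.**

1. Choose $z_1,\dots,z_s$ as in Lemma 4. For $0\le t\le3r$, let $P_t$ partition $V$ according to adjacency to $z_1,\dots,z_{k_t}$.
2. Let $H$ consist of the graph $R$ from Lemma 5, together with every edge $uv$ such that $(u,v)$ is exceptional for $E$ with respect to the partitions $P_t\times P_t$ of $V\times V$.

By Lemmas 3 and 5, $H$ has at most $2\delta n^2+64n^2/s\le\alpha n^2$ edges.

**Claim.** *If $e(A,B)<n^2/s$, there is a set $Z$ of at most $\alpha n$ vertices such that $H$ contains every edge of $G$ between $A\setminus Z$ and $B\setminus Z$.*

*Proof.* Let $Z$ consist of the exceptional points of $A$, the exceptional points of $B$, and all vertices $x$ with $|P_t(x)|<n/4^{k_t}$ for some $t$. Since $P_t$ has at most $2^{k_t}$ parts, Lemma 3 gives
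$$|Z|\le4\delta n+n\sum_t2^{-k_t}\le4\delta n+2^{1-r}n\le\alpha n .$$

Suppose that $u\in A\setminus Z$ and $v\in B\setminus Z$ are adjacent in $G$ but not in $H$. Then $u$ is not exceptional for $A$, $v$ is not exceptional for $B$, and $(u,v)$ is not exceptional for $E$. Each of these three points lies in a shattered part at fewer than $r$ of the $3r$ levels $t<3r$. So at some level $t$, the parts $C=P_t(u)$, $D=P_t(v)$ and $C\times D$ are unshattered for $A$, $B$ and $E$ respectively.

Thus each of the inequalities
$$A_{t+1}(x)\ge\delta,\qquad B_{t+1}(y)\ge\delta,\qquad E_{t+1}(x,y)\ge\delta$$
fails for at most a quarter of the pairs $(x,y)\in C\times D$. All three therefore hold for at least $|C||D|/4\ge16^{-k_t}n^2/4$ pairs.

Apply Lemma 4 to $P_{t+1}$. Since $\delta^3/4\ge4^{-r}\ge4^{-k_t}$ for $r\ge3$, we get
$$\frac{e(A,B)}{n^2}\ \ge\ \frac{\delta^3}{4}\,16^{-k_t}-2k_{t+1}^{-1/4}\ \ge\ 2^{-6k_t}-2^{1-8k_t}\ \ge\ \frac1{k_{t+1}}\ \ge\ \frac1s .$$
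This contradicts the hypothesis. ∎

**The cover property.** We prove (a). The case $F=\emptyset$ says that $H$ is a cover of $G$.

Let $A,B$ be disjoint. By König's theorem, the bipartite graph $(H-F)[A,B]$ has a vertex cover $K$ of size $\mu((H-F)[A,B])$. Every edge of $R$ between $A\setminus K$ and $B\setminus K$ lies in $F$, and $|F|\le n^{1.9}<n^2/(2s^5)$. So Lemma 5 gives $e(A\setminus K,B\setminus K)<n^2/s$.

Take $Z$ from the Claim for the pair $(A\setminus K,B\setminus K)$. An edge of $(G-F)[A,B]$ avoiding $K\cup Z$ would belong to $H-F$, contrary to the choice of $K$. Hence $K\cup Z$ is a vertex cover of $(G-F)[A,B]$, and
$$\mu((G-F)[A,B])\le|K|+|Z|\le\mu((H-F)[A,B])+\alpha n .$$

**Time.** Up to a term independent of $z$, the quantity $\langle W_k,X_z\rangle$ equals $(MW_kM)_{zz}$. The matrix $nW_k$ has $O(\log n)$-bit integer entries. So $z_1,\dots,z_s$ are found with $O(s)$ matrix products. The exceptional pairs are found by counting, in $O(n^2)$ time per level. Finding $R$ takes time $n^22^{O(s^4)}=O(n^2\log n)$. The total is $O(n^\omega\log n)$.

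**Space.** For (b), store only $z_1,\dots,z_s$ and the search within one block of Lemma 5, breaking all ties lexicographically. Every matrix entry, density and shattering test can be recomputed when needed by a constant number of nested loops with $O(\log n)$-bit counters. This takes polynomial time and $O(\log^2n)$ bits. ∎

## 4. Proof of Theorem 2

Put $\rho=\alpha^{1/3}$. We use two standard observations.

**(F1)** *If $H$ is an $\alpha$-matching cover of $G$, then $\mu(H\cup I)\ge\mu(G\cup I)-\alpha n$ for every edge set $I$.* Take a maximum matching of $G\cup I$. For each of its edges in $G$, put one end in $A$ and the other in $B$. Replace these edges by a maximum matching of $H[A,B]$.

**(F2)** *A graph with at least $2\rho n^2$ edges has $\mu\ge\rho n$.* The $2\mu$ ends of a maximum matching meet every edge, so there are at most $2\mu n$ edges.

### (a) Streaming

Add each arriving edge to a buffer. Whenever the buffer holds at least $2\rho n^2$ edges, replace it by its cover from Theorem 1. At the end, output a maximum matching of the buffer.

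*Approximation.* If no replacement occurs, the answer is exact. Otherwise $\mu(G)\ge\rho n$ by (F2). Each replacement discards at least $\rho n^2$ edges, so there are at most $1/\rho$ replacements. By (F1), each lowers the matching number of the buffer together with the unread edges by at most $\alpha n$. The total loss is at most
$$\alpha n/\rho=\rho^2n\le\rho\,\mu(G).$$

*Space.* Number the vertex pairs. Store the buffer as the sequence of gaps between the numbers of consecutive edges, writing a gap $g$ with a self-delimiting code of $O(1+\log g)$ bits. There are $O(\rho n^2)$ gaps, their sum is at most $n^2$, and $\log g\le\log(1/\rho)+\rho g$. So the buffer occupies
$$O(\rho\log(1/\rho)\,n^2)=n^2/2^{\Omega(\log^*n)}\ \text{ bits.}$$

An adjacency query is answered by scanning the sequence. An insertion or a replacement writes a new sequence and then erases the old one, using Theorem 1(b) for a replacement. Finally, Edmonds' algorithm finds a maximum matching in polynomial time with $O(n)$ words beyond read-only access to the graph [Gab]. ∎

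### (b) Dynamic graphs

We follow the rebuilding scheme of [ABKL] and use the same external algorithm.

> **Gupta–Peng [GP].** For $0<\varepsilon<1/2$, a $(1-\varepsilon)$-approximate matching of a graph that never has more than $m$ edges can be maintained deterministically in worst-case update time $O(\sqrt m/\varepsilon^2)$, after initialization in time $O(n^2/\varepsilon)$.

*One run.* Let $L=\lfloor n^{1.9}/3\rfloor$. A run starts from a snapshot $G_0$ of the graph and lasts for $3L$ updates. If $G_0$ has at most $3\rho n^2$ edges, put $H_0=G_0$. Otherwise let $H_0$ be its cover from Theorem 1.

Start the Gupta–Peng algorithm on $H=H_0$ with $\varepsilon=\rho^{1/8}$. Apply every update to $H$, ignoring deletions of absent edges. The graph $H$ always has at most $4\rho n^2$ edges, so each update costs $O(\rho^{1/4}n)$.

In the first case $H=G$ throughout the run. In the second case $G$ keeps at least $2\rho n^2$ edges, so $\mu(G)\ge\rho n$. Let $F$ be the set of pairs updated so far in the run, and let $I\subseteq F$ be those that are currently edges. Then
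$$G=(G_0-F)\cup I,\qquad H=(H_0-F)\cup I.$$
By Theorem 1(a) and (F1), $\mu(H)\ge\mu(G)-\alpha n\ge(1-\rho^2)\mu(G)$. In both cases the approximation ratio is at least $(1-\rho^{1/8})(1-\rho^2)$.

*Scheduling.* Start run $i$ after $iL$ updates. Run $0$ is initialized during preprocessing and supplies the matching for its whole duration. Every later run has three stages of $L$ updates each.

1. It computes $H_0$ and initializes the Gupta–Peng algorithm, while queueing the incoming updates. Since $\omega<2.81$, this costs $O(n^\omega\log n)/L=O(n^{0.92})$ per update.
2. It catches up by processing two queued updates for each incoming update.
3. It processes updates as they arrive and supplies the matching.

As in [ABKL], the output is the matching held by the run currently in service. At most three runs are active at any time.

Snapshots need no copying. Keep three adjacency matrices, each updated normally until its first use. Run $i$ takes over matrix $i\bmod3$ and applies an update to it only when it processes that update. It then hands the matrix, up to date, to run $i+3$.

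The worst-case update time is $O(\rho^{1/4}n+n^{0.92})=n/2^{\Omega(\log^*n)}$. The algorithm is deterministic, so it works against an adaptive adversary. ∎
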